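# How Many Prepotentials Does a Special Kähler Manifold Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craps, Roose, Troost and Van Proeyen proved that a local special Kähler manifold has a prepotential near each point after a suitable symplectic rotation. We give the sharp global form of this theorem. In complex dimension $n$, there are $n+1$ fixed integral frames that cover the universal cover of every special manifold. In each dimension there are manifolds for which no $n$ frames suffice. Every Calabi–Yau moduli space with monodromy of finite index is of this kind, and the quintic needs exactly 102 frames. We also determine all frames in which a prepotential exists nowhere: on a Calabi–Yau moduli space they occur only in the locally symmetric case. Finally, a complete simply connected special manifold is described globally by one real potential.

## 1 Introduction

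The couplings of $n$ vector multiplets to $N=2$ supergravity were first obtained from a holomorphic prepotential [1]. The same geometry can be defined by a symplectic section [2], and some sections do not come from any prepotential [3]. Craps, Roose, Troost and Van Proeyen [4] reconciled the two descriptions: every section acquires a prepotential after a real symplectic rotation. They built the rotation in several steps, and it works on a small neighbourhood of a chosen point.

Later treatments [5, 6, 7] are also local on this question. A lemma of Arnold [8] shows that at each point one of the $2^{n+1}$ coordinate frames will do. Global results are known for $n=1$. Filip [9], proving a conjecture from [10], showed that a single frame works on the whole universal cover for the mirror quintic and six similar families. In higher dimension, the preprint [11] asserts that one complex frame always works for geometric families. We will see that this cannot hold in general.

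Two questions therefore remain. How many frames are needed to have a prepotential at every point? And which frames have a prepotential at no point?

In section 2 we express both questions in terms of Lagrangian subspaces. Section 3 contains the main result. It is always enough to dualize at most one vector field, taken from a fixed list of $n$. The resulting number $n+1$ of frames is optimal in every dimension, even if the frames are complex and are chosen to suit the manifold. In the same section we classify the frames without prepotential, and show that for complete manifolds a single real potential is global. Section 4 applies the results to Calabi–Yau moduli spaces, where they settle when a choice of cycles can prevent the existence of a prepotential. Section 5 lists what is left open. The longer proofs and the examples are in the appendices.

## 2 Symplectic frames

We use the second definition of [4], with constant symplectic transition functions. Let $\mathcal M$ be a connected special manifold of dimension $n\ge1$, and $\widetilde{\mathcal M}$ its universal cover. On $\widetilde{\mathcal M}$ there is a holomorphic vector $v\in\mathbb C^{2n+2}$, defined locally up to a holomorphic factor, with

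$$
e^{-K}=i\langle\bar v,v\rangle>0,\qquad g_{\alpha\bar\beta}=\partial_\alpha\partial_{\bar\beta}K>0,\qquad \langle v,\partial_\alpha v\rangle=0 . \tag{2.1}
$$

Deck transformations act on the line $\mathbb Cv$ through the monodromy group $\Gamma\subset G=Sp(2n+2,\mathbb R)$. The quantization condition on the Kähler class will play no role.

Put $V=e^{K/2}v$ and $U_\alpha=\mathcal D_\alpha V$. The only non-zero products among these vectors and their conjugates are

$$
\langle V,\bar V\rangle=i,\qquad \langle U_\alpha,\bar U_{\bar\beta}\rangle=-ig_{\alpha\bar\beta}. \tag{2.2}
$$

With $C$ the symmetric Yukawa tensor, they obey [4]

$$
\mathcal D_\alpha U_\beta=C_{\alpha\beta\gamma}\bar U^\gamma,\qquad \mathcal D_\alpha\bar U_{\bar\beta}=g_{\alpha\bar\beta}\bar V,\qquad \mathcal D_\alpha\bar V=0. \tag{2.3}
$$

The basic object will be the Lagrangian subspace

$$
\Lambda(q)=\operatorname{span}(v,\partial_\alpha v)=\operatorname{span}(V,U_\alpha),
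$$

which depends holomorphically on $q\in\widetilde{\mathcal M}$. By (2.2), the hermitian form $h(a,b)=-i\langle a,\bar b\rangle$ has signature $(1,n)$ on $\Lambda$, and $\Lambda\cap\bar\Lambda=0$.

A *frame* is a real basis $\varepsilon_I,\varepsilon^I$ ($I=0,\dots,n$) with $\langle\varepsilon_I,\varepsilon^J\rangle=\delta_I^J$ and all other products zero. We write $v=X^I\varepsilon_I+F_I\varepsilon^I$, and let $L$ be the complex span of the $\varepsilon^I$. By [4], the frame has a prepotential near $q$ exactly when

$$
\Delta\equiv\det\begin{pmatrix}X^I&\partial_\alpha X^I\end{pmatrix}\neq0\ \text{ at }q,\qquad\text{that is,}\qquad \Lambda(q)\cap L=0. \tag{2.4}
$$

In that case $\Lambda$ is the graph of the matrix $\tau_{IJ}=F_{IJ}$, and

$$
C_{\alpha\beta\gamma}=ie^KF_{IJN}\,\partial_\alpha X^I\partial_\beta X^J\partial_\gamma X^N,\qquad F_{IJN}X^N=0. \tag{2.5}
$$

We define $\nu(\mathcal M)$ as the least number of frames such that at each point of $\widetilde{\mathcal M}$ one of them has a prepotential.

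## 3 Covering a special manifold by prepotentials

### 3.1 $n+1$ frames are enough

Let $S_a\in Sp(2n+2,\mathbb Z)$ be the duality rotation of one vector field. It sends $(X^a,F_a)$ to $(F_a,-X^a)$ and fixes the other components. It replaces $L$ by the span $L_a$ of $\varepsilon_a$ and the $\varepsilon^I$ with $I\ne a$.

**Lemma 3.1.** *If $\Lambda\cap L\neq0$, this intersection is a line, spanned by some $w=w_I\varepsilon^I$. At least two of the $w_I$ are non-zero, and $\Lambda\cap L_a=0$ whenever $w_a\ne0$.*

**Proof.** The form $h$ vanishes identically on $L$, because $L$ is isotropic and equal to its conjugate. A form of signature $(1,n)$ has no totally null plane, so $\Lambda\cap L$ is a line. Since $\Lambda\cap\bar\Lambda=0$, the vector $w$ is not a multiple of a real vector. It therefore has at least two non-zero components.

Suppose $w_a\neq0$, and let $u\in\Lambda\cap L_a$ have component $x$ along $\varepsilon_a$. Then $0=\langle u,w\rangle=xw_a$, so $x=0$ and $u\in L$. Thus $u$ is a multiple of $w$. Its component along $\varepsilon^a$ is zero, so $u=0$. ∎

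One of the two non-zero components has index $a\geq1$. This proves the following theorem.

**Theorem 3.2.** *Fix any frame. At every point of every special manifold of dimension $n$, a prepotential exists either in this frame or in one of its images under $S_1,\dots,S_n$. In particular, $\nu(\mathcal M)\le n+1$.*

The rotations are integral and do not depend on the manifold. The equivalence of the two definitions in [4] therefore also holds when the charge lattice has to be preserved.

### 3.2 $n$ frames are not enough

We call $C$ *non-degenerate* if the $n\times n$ matrix $C_{\alpha\beta\gamma}\eta^\gamma$ is invertible for some tangent vector $\eta$ at some point.

**Theorem 3.3.** *Suppose that $C$ is non-degenerate, and that $\Gamma$ is a lattice in $G$ or is dense in $G$. Then for any $n$ complex Lagrangian subspaces $L^{(1)},\dots,L^{(n)}$ there is a point $q\in\widetilde{\mathcal M}$ with*

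$$
\Lambda(q)\cap L^{(k)}\neq0\qquad\text{for all }k=1,\dots,n.
$$

*Hence $\nu(\mathcal M)=n+1$. Such manifolds exist for every $n\geq1$.*

The idea is that the monodromy stretches a small piece of the manifold until it approximates a projective variety of dimension $n$. Such a variety cannot avoid $n$ hyperplanes. The lemmas used below are proved in appendix A.

**Proof.** Let $LG$ be the Grassmannian of complex Lagrangian subspaces, in its Plücker embedding. Meeting a given Lagrangian is a hyperplane condition. The set $Z\subset LG$ of subspaces that meet all the $L^{(k)}$ is thus cut out by $n$ hyperplanes.

Lemma A.1 selects a frame and a small piece $\Sigma$ of $\Lambda(\widetilde{\mathcal M})$. Lemma A.2 gives matrices $a_t\in G$, and an $n$-dimensional linear space $E$ in the chart with coordinates $\tau_{IJ}$. As $t\to\infty$, the manifolds $a_tg\Sigma$ approximate $E$ in the $C^1$ sense, uniformly for $g$ near the identity. Lemma A.3 gives a component $Y$ of $Z$ and an element $b_0\in G$ such that $b_0^{-1}Y$ meets $E$ transversally at a smooth point.

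A transversal intersection survives $C^1$-small perturbations. So there are neighbourhoods $O$ of the identity and $O'$ of $b_0$ such that

$$
a_tg\Sigma\cap b^{-1}Y\neq\emptyset\qquad\text{for all } g\in O,\ b\in O' \text{ and all large } t .
$$

By lemma A.4 we can choose these data so that $\gamma=ba_tg$ lies in $\Gamma$. Then $\gamma\Sigma$ meets $Z$. Since $\gamma\Sigma$ is again part of $\Lambda(\widetilde{\mathcal M})$, this gives the required point.

Examples for all $n$ are constructed in appendix D. ∎

### 3.3 Frames with no prepotential anywhere

In a given frame, $\Delta$ either vanishes on a hypersurface, possibly empty, or vanishes identically. The second case was found in [3] by dualizing a variable in which the prepotential is linear. Theorem 3.2 shows that it arises in no other way.

**Theorem 3.4.** *A frame has $\Delta\equiv0$ if and only if, near each point, one of the rotations $S_a$ leads to a prepotential*

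$$
\tilde F=f(X')+\tilde X^aP(X'). \tag{3.1}
$$

*Here $X'$ denotes the other $n$ variables, and $f$ and $P$ are homogeneous of degrees two and one. In this case there is at every point a vector $\eta\ne0$ with $C_{\alpha\beta\gamma}\eta^\alpha\eta^\beta=0$.*

**Proof.** Whenever $S_a$ leads to a prepotential $\tilde F$, the old variables are $X'$ and $X^a=-\tilde F_a$. Therefore $\Delta=-\tilde F_{aa}\tilde\Delta$ with $\tilde\Delta\ne0$, and $\Delta\equiv0$ is equivalent to (3.1). If $\Delta\equiv0$, theorem 3.2 provides such an $a$ near each point.

For the last claim, write $w=\partial v/\partial\tilde X^a$ as $\lambda V+\eta^\alpha U_\alpha$. This vector is non-zero and lies in $L$, so it is null and $\eta\neq0$. The identity $\tilde F_{aaN}=0$ and (2.5) give $C_{\alpha\beta\gamma}\eta^\alpha\eta^\beta=0$. ∎

So if the Yukawa cubic is non-singular at a single point, every frame has a prepotential outside a hypersurface.

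### 3.4 Complete manifolds

The real special coordinates $\operatorname{Re}X^I,\operatorname{Re}F_I$ and their Hesse potential exist locally in every frame [5, 12]. Completeness makes them global. Let $\widehat{\mathcal M}$ be the cone of pairs $(q,u)$ with $q\in\widetilde{\mathcal M}$ and $0\ne u\in\mathbb Cv(q)$.

**Theorem 3.5.** *Suppose that the metric is complete. Then $\widetilde{\mathcal M}$ is diffeomorphic to $\mathbb R^{2n}$, and $x=\operatorname{Re}u$ maps $\widehat{\mathcal M}$ diffeomorphically onto an open cone in $\mathbb R^{2n+2}$. The function $H=\frac14h(u,u)$ is single-valued on this cone, and it determines the section through*

$$
dH=\langle\operatorname{Im}u,dx\rangle. \tag{3.2}
$$

The proof is in appendix C. As a consequence, each charge has at most one point in $\widetilde{\mathcal M}$ at which the BPS attractor equation $\operatorname{Re}u=\text{charge}$ holds.

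## 4 Calabi–Yau moduli spaces

We call $\mathcal M$ *algebraic* if it is a smooth quasi-projective variety and $\Gamma\subset Sp(2n+2,\mathbb Z)$. The vectors $V,U_\alpha,\bar U_{\bar\alpha},\bar V$ then define a polarized integral variation of Hodge structure of weight three [2, 5]. The main example is the base of an algebraic family of Calabi–Yau threefolds whose Kodaira–Spencer map is an isomorphism. There, an integral frame is a canonical basis of cycles, and the $X^I$ are the $A$-periods.

It was pointed out in [4] that for some bases the $A$-periods might fail to be projective coordinates. We can now say when this happens.

**Theorem 4.1.** *Let $\mathcal M$ be algebraic.*

1. *Unless $\mathcal M$ is locally symmetric, every frame has a prepotential outside a hypersurface of $\widetilde{\mathcal M}$.*
2. *If $\Gamma$ has finite index in $Sp(2n+2,\mathbb Z)$, then $\nu(\mathcal M)=n+1$.*

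**Proof.** If $\mathcal M$ is not locally symmetric, $\Gamma$ is Zariski dense by lemma B.1. Consider the complex Lagrangians that meet $\Lambda(q)$ for all $q$. They form a Zariski closed, $\Gamma$-invariant subset of $LG$. This subset is then invariant under $Sp(2n+2,\mathbb C)$, which acts transitively. It does not contain $\bar\Lambda(q)$, so it is empty. This proves the first part.

A subgroup of finite index is a lattice and is Zariski dense. Lemma B.2 then shows that $C$ is non-degenerate, and theorem 3.3 applies. ∎

**The symmetric spaces.** The exception in part 1 is needed. In the list of [13], the quadratic prepotential can be written as $-iX^0X^1+\frac i2\sum_{j\ge2}(X^j)^2$. Apart from $(X^1)^3/X^0$, each cubic in the list is either a variable times a quadratic form or the determinant of a hermitian $3\times3$ matrix. All of these are linear in one variable. By theorem 3.4, every model in the list except $(X^1)^3/X^0$ therefore has a real frame without prepotential.

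**The quintic.** Let $\mathcal M$ be the moduli space of smooth quintic threefolds without automorphisms, so that $n=101$. Beauville [14] proved that the monodromy of smooth quintics has finite index in $Sp(204,\mathbb Z)$. Removing a proper subvariety from the parameter space does not change the monodromy group. Hence

$$
\nu(\mathcal M)=102 .
$$

Every basis of cycles has a prepotential at a generic point, yet any 101 bases fail together at some point.

Theorem 3.3 also applies to the complex Lagrangian $\bar\Lambda(p)$, for any base point $p$. It shows that the lifted period map of the quintic leaves the unipotent orbit $N_-$ through $p$. The assertion of [11] that lifted period maps stay in $N_-$ thus cannot hold in the generality stated there.

**One modulus.** The seven hypergeometric families with arithmetic monodromy [15] have $\nu=2$ by theorem 3.3. The seven thin ones have $\nu=1$ by [9]. Some hypothesis on the size of $\Gamma$ beyond Zariski density is therefore necessary.

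## 5 Remarks and conclusions

The local theorem of [4] has a global version with an exact count: $n+1$ frames always suffice, and in general fewer do not. The upper bound comes from the Lorentzian signature of $h$ on $\Lambda$. The lower bound comes from the monodromy. In rigid special geometry the corresponding form is definite, and every frame works at every point [4].

Two problems remain. We have not determined $\nu$ when $n\geq2$ and the monodromy is Zariski dense but of infinite index. For locally symmetric moduli spaces, we have not determined which frames without prepotential are integral.

## A Theorems on Lagrangian subspaces

We keep the hypotheses and notation of theorem 3.3.

**Lemma A.1.** *There are a point $q$ and a frame with a prepotential near $q$ such that $\tau_{11},\dots,\tau_{1n}$ vanish at $q$ and are local coordinates there.*

**Proof.** Choose $q$ and a unit vector $\eta$ such that $C_{\alpha\beta\gamma}\eta^\gamma$ is invertible. The vector $w=V+\eta^\alpha U_\alpha$ is null for $h$. Its real and imaginary parts therefore have zero symplectic product, and they are independent because $\Lambda\cap\bar\Lambda=0$. So there is a frame in which

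$$
w=\varepsilon_1+i\varepsilon^0 .
$$

Now $w\in\Lambda\cap L_1$, and its component along $\varepsilon_1$ is non-zero. Lemma 3.1, with the roles of $L$ and $L_1$ interchanged, gives $\Lambda\cap L=0$. Thus a prepotential exists. Since $w$ lies in the graph of $\tau$, we have $\tau_{1j}(q)=0$ for $j=1,\dots,n$. Also,

$$
1=h(V,w)=-i\langle V,w-2i\varepsilon^0\rangle=-2e^{K/2}X^0,
$$

so $X^0\neq0$ at $q$.

Let $\xi$ be a tangent vector at $q$ annihilated by $d\tau_{11},\dots,d\tau_{1n}$. Since $X^Jd\tau_{1J}=0$, it is annihilated by $d\tau_{10}$ as well. Hence $F_{1JN}\,\xi^\beta\partial_\beta X^N=0$ for all $J$. The $X$-part of $w$ is $\varepsilon_1$, and it equals $e^{K/2}\eta^\alpha\partial_\alpha X$ modulo $X$. Equation (2.5) now gives $C_{\alpha\beta\gamma}\eta^\alpha\xi^\beta=0$, so $\xi=0$. ∎

In this frame the symmetric matrices $\tau$ form an affine chart of $LG$. Write $x=(\tau_{11},\dots,\tau_{1n})$, let $y$ denote the other independent entries, and put $E=\{y=0\}$. Let $\Sigma$ be the image under $\Lambda$ of a small neighbourhood of $q$. By lemma A.1 it is a graph over a neighbourhood of $x=0$.

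**Lemma A.2.** *There are a diagonal one-parameter subgroup $a_t$ of $G$ and a neighbourhood $O$ of the identity with the following property. As $t\to\infty$, the manifold $a_tg\Sigma$ contains graphs that converge to $E$ in $C^1$ on compact sets, uniformly in $g\in O$.*

**Proof.** By the inverse function theorem there are $O$ and $\rho,c>0$ such that, for $g\in O$, the manifold $g\Sigma$ contains a holomorphic graph over $|x|<\rho$ on which $|y|\le c$. Define $a_t$ by

$$
X^I\to e^{-t\lambda_I}X^I,\qquad F_I\to e^{t\lambda_I}F_I,\qquad(\lambda_0,\lambda_1,\lambda_2,\dots,\lambda_n)=(-3,2,-1,\dots,-1).
$$

This multiplies $\tau_{IJ}$ by $e^{t(\lambda_I+\lambda_J)}$. The coordinates $x$ are multiplied by at least $e^t$, and the coordinates $y$ by at most $e^{-t}$. So $a_tg\Sigma$ contains a graph over $|x|<\rho e^t$ on which $|y|\le ce^{-t}$. Cauchy's estimates give the $C^1$ convergence. ∎

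**Lemma A.3.** *There are an irreducible component $Y$ of $Z$ and an element $b_0\in G$ such that $b_0^{-1}Y$ meets $E$ transversally at a smooth point.*

**Proof.** The Zariski closure $E^{\rm cl}$ of $E$ is a projective variety of dimension $n$. It therefore meets $b^{-1}Z$ for every $b\in Sp(2n+2,\mathbb C)$. For each component $Y$ of $Z$, the set of $b$ for which $b^{-1}Y$ meets $E^{\rm cl}$ is Zariski closed. The group is irreducible, so for some $Y$ this set is the whole group. Let $k$ be the codimension of that $Y$.

We use Kleiman's theorem [16]. In a complex homogeneous variety, a generic translate of one subvariety meets a second in the expected dimension or not at all, and it meets it transversally if both are smooth. For generic $b$, the non-empty set $b^{-1}Y\cap E^{\rm cl}$ thus has dimension $n-k$. Its parts in $E^{\rm cl}\setminus E$ and in the singular locus of $b^{-1}Y$ have smaller dimension. At the remaining points the intersection is transversal.

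Since $G$ is Zariski dense in the complex group, a generic $b$ can be chosen real. ∎

**Lemma A.4.** *For non-empty open sets $O,O'\subset G$, the set $O'a_tO$ meets $\Gamma$ for all large $t$.*

**Proof.** This is clear if $\Gamma$ is dense. If $\Gamma$ is a lattice, the Howe–Moore theorem [17] says that right translation by $a_t$ is mixing on $\Gamma\backslash G$. For large $t$, the set $\Gamma O'a_t$ therefore meets $\Gamma O^{-1}$, which is the claim. ∎

## B Theorems on monodromy

In this appendix $\mathcal M$ is algebraic. An alternative of the kind in the first lemma was put forward by Cecotti [18]; see also appendix A of [19]. We claim no novelty for it, and include a proof of the form we need.

**Lemma B.1.** *Either $\Gamma$ is Zariski dense in $Sp(2n+2,\mathbb C)$, or $\mathcal M$ is locally symmetric.*

**Proof.** At a given point, assign the degrees $3,1,-1,-3$ to $V,U_\alpha,\bar U_{\bar\alpha},\bar V$. Let $\mathfrak{sp}^k$ be the part of the symplectic Lie algebra that shifts degrees by $2k$. For $u=\eta^\alpha U_\alpha$, let $\theta_u\in\mathfrak{sp}^{-1}$ send each basis vector to its covariant derivative along $\eta$, as in (2.3).

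Let $\mathbf H$ be the identity component of the Zariski closure of $\Gamma$, and $\mathfrak h$ its Lie algebra. After passing to a finite cover we may assume $\Gamma\subset\mathbf H$. We use two theorems of Deligne and Schmid [20]: the monodromy representation is semisimple, and the Hodge components of a global flat tensor are flat.

By the first theorem $\mathbf H$ is reductive, so $\mathfrak h$ is the annihilator of the $\mathbf H$-invariant tensors. By the second, these tensors are spanned by flat ones of pure degree. Such a tensor $T$ satisfies $\theta_uT=0$, because $\theta_uT$ is the lower-degree part of its derivative. Hence $\mathfrak h$ is graded, is stable under conjugation, and contains every $\theta_u$.

Identify $\mathfrak{sp}$ with symmetric products by $(a\cdot b)x=a\langle b,x\rangle+b\langle a,x\rangle$. Then $\mathfrak{sp}^{-3}$ is spanned by $\bar V\cdot\bar V$, and $\mathfrak{sp}^{-2}$ consists of the elements $\bar V\cdot\bar u$. We have

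$$
[\theta_u,\bar V\cdot\bar u]=|\eta|^2\,\bar V\cdot\bar V .
$$

So if $\mathfrak h^{-2}$ or $\mathfrak h^{-3}$ is non-zero at some point, $\mathfrak h$ contains $\bar V\cdot\bar V$ and its conjugate $V\cdot V$. For $a,b$ in the span of the $U_\alpha$ and $\bar U_{\bar\alpha}$, one computes

$$
\begin{aligned}
[\theta_u,V\cdot V]&=2V\cdot u,& [\bar V\cdot\bar V,V\cdot u]&=-2i\,\bar V\cdot u,\\
[V\cdot V,\bar V\cdot\bar V]&=4i\,V\cdot\bar V,& [V\cdot a,\bar V\cdot b]&=i\,a\cdot b+\langle a,b\rangle V\cdot\bar V .
\end{aligned}
$$

Together with conjugation, these brackets produce all symmetric products. Thus $\mathfrak h=\mathfrak{sp}$.

Otherwise $\mathfrak hV+\mathbb CV=\Lambda$ at every point. The vector fields of $\mathfrak h$ are then tangent to the immersed manifold $\widetilde{\mathcal M}\to\mathbb P^{2n+1}$ and span its tangent spaces. Near each point, this manifold is therefore an open part of the $\mathbf H$-orbit of $[V]$.

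Let $J$ act as $i^{-d}$ in degree $d$. It is real and symplectic, and it normalizes $\mathbf H$ because $\mathfrak h$ is graded. It fixes $[V]$ and acts as $-1$ on the tangent space there. So $J$ is a local isometry that reverses geodesics through the point, and $\mathcal M$ is locally symmetric. ∎

**Lemma B.2.** *If $\Gamma$ is Zariski dense, then $C$ is non-degenerate.*

**Proof.** Let $D$ be the period domain and $\check D$ its compact dual. We use the Ax–Schanuel theorem of Bakker and Tsimerman [21] in the following form. Let an algebraic subvariety of $\check D$ have codimension $c$, and let a component of its preimage in $\widetilde{\mathcal M}$ have dimension greater than $n-c$. Then the periods of this component lie in $\Gamma D'$ for a proper weak Mumford–Tate domain $D'$. Such a domain is the orbit of a Hodge structure $h'$ under the real points of a normal $\mathbb Q$-subgroup $N$ of its Mumford–Tate group.

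Consider the map $(q,\lambda,\eta)\mapsto\lambda v+\eta^\alpha\partial_\alpha v$, whose source has dimension $2n+1$. By (2.3), its rank is $n+1+\operatorname{rank}(C_{\alpha\beta\gamma}\eta^\gamma)$. If $C$ is degenerate, the rank is at most $2n$ everywhere. By semicontinuity of the fibre dimension, every fibre then has positive dimension at each of its points. So for any $q$ and any non-zero $w\in\Lambda(q)$, there is an irreducible analytic set of positive dimension through $q$ along which $w\in\Lambda$.

The condition $w\in\Lambda$ has codimension $n+1$ in $\check D$, so the theorem applies to this set. Choose $q$ Hodge generic. Its Mumford–Tate group contains the connected algebraic monodromy group [22], which is $Sp(2n+2)$. Since the period of $q$ lies in $\Gamma D'$, the Mumford–Tate group of $h'$ also contains $Sp(2n+2)$.

Hence $N$ is central or contains $Sp(2n+2)$. As $D'$ is proper, $N$ is central and $D'$ is a point. The period map is then constant on a set of positive dimension. This is impossible, because $g_{\alpha\bar\beta}>0$ makes it an immersion. ∎

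## C Proof of theorem 3.5

The argument is a gradient estimate in the spirit of [9]. For $n=1$ it is related to the theory of maximal surfaces in [23].

Fix $p\in\widetilde{\mathcal M}$, let $P=V(p)$, and define

$$
A=h(V,P),\qquad B=h(V,\bar P),\qquad f=|A|^2-|B|^2 .
$$

Expanding $h(P,P)=1$ in the basis $V,U_\alpha,\bar U_{\bar\alpha},\bar V$ at a variable point gives

$$
|\mathcal DA|^2-|\mathcal DB|^2=f-1 . \tag{C.1}
$$

At $p$, both $\mathcal DA$ and $\mathcal DB$ vanish. By (2.3), their only non-zero first derivative there is $\mathcal D_{\bar\beta}\mathcal D_\alpha A=g_{\alpha\bar\beta}A$. Thus $f=1+g_{\alpha\bar\beta}z^\alpha\bar z^\beta+O(|z|^3)$, and $p$ is a non-degenerate minimum.

We have $\partial_\alpha f=\bar A\,\mathcal D_\alpha A-\bar B\,\mathcal D_\alpha B$. Where $f>1$, equation (C.1) and the inequality $(ac-bd)^2\geq(a^2-b^2)(c^2-d^2)$ give

$$
|\partial f|\ \geq\ |A||\mathcal DA|-|B||\mathcal DB|\ \geq\ \sqrt{f(f-1)} .
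$$

Write $f=\cosh^2r$. In the metric $g_{\alpha\bar\beta}dz^\alpha d\bar z^\beta$, the estimate becomes $|\nabla r|\ge1$. The vector field $\nabla r/|\nabla r|^2$ thus has length at most one and increases $r$ at unit rate. By completeness, its forward flow exists for all time.

Take a small closed ball around $p$, bounded by a level set of $f$, and add all forward trajectories from its boundary. The resulting set is open. It is also closed, because its part with $r\le R$ is compact for each $R$. It is therefore all of $\widetilde{\mathcal M}$. Hence $f$ is proper, $f>1$ away from $p$, and $p$ is the only critical point. It follows that $\widetilde{\mathcal M}$ is diffeomorphic to $\mathbb R^{2n}$.

The tangent space of $\widehat{\mathcal M}$ is $\Lambda$, and $\Lambda\cap\bar\Lambda=0$. So $\operatorname{Re}$ is a local diffeomorphism. To prove injectivity, let $u\in\mathbb Cv(p)$ and $u'\in\mathbb Cv(q)$ be non-zero, with $u+\bar u=u'+\bar u'$. Put $a=h(u',u)$ and $b=h(u',\bar u)$. Pairing the equality with $u'$ and with $u$ gives

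$$
a+b=h(u',u'),\qquad \bar a-b=h(u,u).
$$

Therefore

$$
|a|^2-|b|^2=\operatorname{Re}\,[(a+b)(\bar a-\bar b)]=h(u',u')\,h(u,u).
$$

This says that $f(q)=1$. So $q=p$, and then $u'=u$.

Finally, write $u=x+iy$, so that $H=\frac12\langle y,x\rangle$. The imaginary part of $\langle u,du\rangle=0$ is $\langle x,dy\rangle+\langle y,dx\rangle=0$. This gives (3.2). ∎

## D Examples in every dimension

We construct manifolds with dense monodromy and non-degenerate $C$, by deforming the section without prepotential of [3].

Let $Q=\operatorname{diag}(1,1,-1,\dots,-1)$, of size $n+1$, and put

$$
u(s,x)=x^I\varepsilon_I-s\,Q_{IJ}x^J\varepsilon^I,\qquad x=(1,x^1,y),\qquad y\in\mathbb C^{n-1}.
$$

Then

$$
\langle u,du\rangle=-Q(x,x)\,ds,\qquad h(u,u)=2\operatorname{Im}s\;Q(x,\bar x).
$$

On the quadric $x^1=i\sqrt{1-y\cdot y}$, the conditions (2.1) hold for $\operatorname{Im}s>0$ and small $y$. At $y=0$ the Yukawa cubic is a non-zero multiple of $ds\sum_j(dy^j)^2$. It is non-degenerate for $n\ge2$.

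Let $\mathcal P$ be a small polydisc in $y$. Let $\mathcal S$ be a disc with closure in the upper half plane, from which $m=2\dim G$ disjoint small closed discs with centres $s_k$ have been removed. Consider the equation

$$
\frac{dT}{ds}=T\,\mathcal A(s),\qquad \mathcal A(s)=\sum_{k=1}^m\frac{\mathcal A_k}{s-s_k},\qquad \mathcal A_k\in\mathfrak{sp}(2n+2,\mathbb C),
$$

with $T=1$ at a base point. Continuation around $s_k$ multiplies $T$ on the left by $\rho_k=1+2\pi i\mathcal A_k+O(|\mathcal A|^2)$. By the inverse function theorem, the $\rho_k$ can be any symplectic matrices near the identity.

Choose them to be $\exp(\delta B_j)$ and $\exp(\sqrt2\,\delta B_j)$, where the $B_j$ form a basis of $\mathfrak{sp}(2n+2,\mathbb R)$ and $\delta>0$ is small. Then $\mathcal A_k=O(\delta)$. The closure of the group they generate contains every $\exp(\mathbb RB_j)$, so this group is dense in $G$.

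Now set $v=T(s)\,u(s,x)$. We find

$$
\langle v,dv\rangle=\big[-Q(x,x)+\langle u,\mathcal A(s)u\rangle\big]\,ds .
$$

For small $\delta$, the implicit function theorem gives a single-valued holomorphic function $x^1(s,y)$ on $\mathcal S\times\mathcal P$ for which the bracket vanishes. It is close to the undeformed function.

The branches of $v$ differ by real symplectic matrices, so $K$ is single-valued. On a relatively compact fundamental region, $v$ and its derivatives are close to their undeformed values. The two inequalities in (2.1) therefore persist. Thus $\mathcal S\times\mathcal P$ is a special manifold with dense monodromy, and its Kähler class is zero.

For $n\geq2$, the tensor $C$ stays non-degenerate by continuity. For $n=1$, the identity $C\equiv0$ would make $\Lambda$ constant, which is incompatible with dense monodromy. Theorem 3.3 therefore gives $\nu=n+1$ for every $n\ge1$.
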